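\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}^n}

\title{The KKL inequality in spaces of type 2,\\ without hypercontractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ivanisvili and Stone that a normed
space satisfies the Kahn--Kalai--Linial inequality if and only if it has Rademacher type~2.
The proof involves only $L^1$ and $L^2$ norms and does not use hypercontractivity. With no
extra work it gives
\[
\|f-\E f\|_2^2\le 45\,T_2(X)^2\sum_{j=1}^n
\frac{\|D_jf\|_2^2}{5+\log\big(\|D_jf\|_2/\|D_jf\|_1\big)}
\]
for all $f:\cube\to X$. This is Talagrand's $L^1$--$L^2$ inequality with the full logarithm,
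whose validity in spaces of type~2 had been left open.
\end{abstract}

\section{Introduction}

Let $\eps$ be uniformly distributed on $\cube$, and let $\eps^{\oplus j}$ be $\eps$ with its
$j$th sign reversed. Kahn, Kalai and Linial \cite{KKL} discovered that every
$f:\cube\to\{-1,1\}$ satisfies
\begin{equation}\label{boolean}
\max_j\,\mathbb P\big(f(\eps)\ne f(\eps^{\oplus j})\big)\ge c\,\mathrm{Var}(f)\,\frac{\log n}{n}
\end{equation}
with a universal $c>0$. Put $D_jf(\eps)=\frac12\big(f(\eps)-f(\eps^{\oplus j})\big)$. The
Poincar\'e inequality $\mathrm{Var}(f)\le\sum_j\|D_jf\|_2^2$ gives \eqref{boolean} without the
logarithm. Talagrand \cite{Tal} traced the logarithm to the gap between two norms of $D_jf$:
for all real-valued $f$,
\begin{equation}\label{talagrand}
\mathrm{Var}(f)\le C\sum_{j=1}^n\frac{\|D_jf\|_2^2}{\log\big(e\|D_jf\|_2/\|D_jf\|_1\big)}.
\end{equation}
Here and below, indices with $D_jf\equiv0$ are omitted from such expressions. Replacing every
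denominator in \eqref{talagrand} by the smallest one leaves an inequality that still implies
\eqref{boolean}. Ivanisvili and Stone \cite{IS} made it into an invariant of metric spaces.

\begin{defn}
Let $(X,d)$ be a metric space. For a nonconstant $f:\cube\to X$ put
$d_j(\eps)=d(f(\eps),f(\eps^{\oplus j}))$ and $\alpha=\max_j\|d_j\|_1/\|d_j\|_2$. Let
$T_{\mathrm{KKL}}(X)$ be the least $T\in[0,\infty]$ such that, for all $n$ and all such $f$,
\begin{equation}\label{kkltype}
\E\, d(f(\eps),f(\eps'))^2\le\frac{T^2}{\log(e/\alpha)}\sum_{j=1}^n\|d_j\|_2^2,
\end{equation}
where $\eps'$ is uniform and independent of $\eps$. The space has \emph{KKL type} if
$T_{\mathrm{KKL}}(X)<\infty$.
\end{defn}

For a normed space $X$ and $1\le p\le2$, let $T_p(X)$ be the least $T\in[0,\infty]$ such that
\begin{equation}\label{type}
\E\Big\|\sum_{j=1}^n\eps_jy_j\Big\|^p\le T^p\sum_{j=1}^n\|y_j\|^p
\qquad\text{for all $n$ and all } y_1,\dots,y_n\in X.
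\end{equation}
The space has \emph{(Rademacher) type $p$} if $T_p(X)<\infty$. Ivanisvili, van Handel and
Volberg \cite{IVV} extended the Poincar\'e inequality to targets of type~2.
Cordero-Erausquin and Eskenazis \cite{CE} extended \eqref{talagrand} to such targets up to a
doubly logarithmic factor, and without loss to targets with an equivalent 2-uniformly smooth
norm. The main theorem of \cite{IS} identifies KKL type with type~2. It is the following
statement, with $2e\sqrt{2\pi}\approx13.6$ in place of $3\sqrt5\approx6.7$.

\begin{theorem}\label{thm1}
Every normed space $X$ satisfies
$\tfrac12T_2(X)\le T_{\mathrm{KKL}}(X)\le3\sqrt5\,T_2(X)$.
\end{theorem}

We obtain the upper bound from a stronger estimate. If $0<a_j\le b_j$ are numbers with
$\|D_jf\|_1\le a_j$ and $\|D_jf\|_2\le b_j$, then
\begin{equation}\label{main}
\|f-\E f\|_2\le3\,T_2(X)\Big(\sum_{j=1}^n\lambda_jb_j^2\Big)^{1/2},
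\qquad \lambda_j=\frac{5}{5+\log(b_j/a_j)}.
\end{equation}

We know of two earlier routes to Theorem~\ref{thm1}. The proof in \cite{IS} starts from the
heat semigroup identity of \cite{IVV}, symmetrizes its biased coefficients, and applies
hypercontractivity. More recently Areshidze \cite{A1,A2} replaced the identity and the
symmetrization by an average over random sets of coordinates. Theorem~\ref{thm1} follows
quickly from \cite[Theorem~1.1]{A2}, which rests on the hypercontractive inequality of Nair and
Wang \cite{NW} and its tensorization. On both routes one arrives at a singular integral of the
norms $\|D_jf\|_q$, $1\le q\le2$. One must then interpolate these norms and extract the
logarithm from the integral.

Our proof needs no hypercontractive inequality, no induction on $n$, and no intermediate
exponent $q$. Its only integral is $\int_0^1s^{-1/2}ds=2$. Let $g$ solve the Poisson equation
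$\sum_jD_jg=f-\E f$. For real-valued $f$, summation by parts and Cauchy--Schwarz give
\begin{equation}\label{parts}
\|f-\E f\|_2^2\le\sum_{j=1}^n\|D_jf\|_2\,\|D_jg\|_2 .
\end{equation}
The new observation is that \eqref{parts} survives in every space of type~2, up to the factor
$9T_2(X)^2$. The logarithm then comes from a single energy estimate for the Poisson equation,
valid in any normed space.

Several ingredients are borrowed. Lemma~\ref{resample} is Areshidze's random subset argument
\cite{A1,A2}, in the resampling form found in \cite{FL}, except that each coordinate is given
its own probability. Inverting $\sum_jD_j$ on the derivatives of $f$ goes back to Talagrand's
scalar proof \cite{Tal}. Lemma~\ref{nash} is a crude consequence of the logarithmic Sobolev
inequality of Gross \cite{Gross}, the infinitesimal form of hypercontractivity. We prove it
directly, in the spirit of the martingale proof in \cite{CHL}. For scalar functions,
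logarithmic Sobolev inequalities were used in place of hypercontractivity in
\cite{Ros,FS,KKKMS}.

The same scheme improves the other two theorems of \cite{IS}. The first concerns type $p$.

\begin{theorem}\label{thm2}
Let $X$ have type $p\in[1,2]$ and let $f:\cube\to X$. If $\|D_jf\|_1\le a_j$ and
$\|D_jf\|_p\le b_j$, where $0<a_j\le b_j$, then
\[
\|f-\E f\|_p\le6\,T_p(X)\Big(\sum_{j=1}^n\frac{b_j^p}{\log(eb_j/a_j)}\Big)^{1/p}.
\]
\end{theorem}

This contains \cite[Theorem~2]{IS}, where the smallest logarithm is factored out with exponent
$1/2$ rather than $1/p$. The last result is the extension of \eqref{talagrand} to all spaces of
type~2. It is posed as an open problem in \cite{IS} and, to our knowledge, is new.

\begin{theorem}\label{thm3}
Let $X$ have type 2, let $f:\cube\to X$, and put $\ell_j=\log(\|D_jf\|_2/\|D_jf\|_1)$. Then
\begin{equation}\label{endpoint}
\|f-\E f\|_2\le3\sqrt5\,T_2(X)\Big(\sum_{j=1}^n\frac{\|D_jf\|_2^2}{5+\ell_j}\Big)^{1/2}.
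\end{equation}
Consequently, if $h:[0,\infty)\to[0,\infty)$ is nondecreasing and
$I=\int_1^\infty h(t)t^{-2}dt\in(0,\infty)$, then
\begin{equation}\label{hversion}
\|f-\E f\|_2\le3\sqrt5\,T_2(X)\sqrt I\,
\Big(\sum_{j=1}^n\frac{\|D_jf\|_2^2}{h(\ell_j)}\Big)^{1/2}.
\end{equation}
\end{theorem}

Inequality \eqref{hversion}, with the constant $12$, is \cite[Theorem~3]{IS}.

Section~\ref{background} fixes notation. Section~\ref{proof1} proves \eqref{main} and
Theorem~\ref{thm1} without quoting any earlier result. Theorems~\ref{thm2} and~\ref{thm3} are
proved in Sections~\ref{proof2} and~\ref{proof3}.

\section{Background}\label{background}

Let $X$ be a normed space. For $f:\cube\to X$ we write $\|f\|_p=(\E\|f(\eps)\|^p)^{1/p}$. We
identify $f$ with the unique polynomial
\[
f(x)=\sum_{A\subseteq\{1,\dots,n\}}\widehat f(A)\prod_{k\in A}x_k,\qquad x\in\mathbb R^n,
\]
that extends it and is affine in each variable. Its values span a finite-dimensional space, so
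completeness of $X$ plays no role. If $\eta$ is a random point of the cube with independent
coordinates, then
\begin{equation}\label{affine}
\E f(\eta)=f(\E\eta).
\end{equation}
In particular $\E f=f(0)$. The partial derivative $\partial_jf$ does not involve $x_j$, and on
the cube $D_jf=\eps_j\partial_jf$. Thus $\partial_jf$ and $D_jf$ have the same norms. For
real-valued $w$, the symmetry $\eps\mapsto\eps^{\oplus k}$ gives
\begin{equation}\label{symmetry}
\E D_kw=0,\qquad \E[wD_kw]=\|D_kw\|_2^2 .
\end{equation}

Throughout, $g$ denotes the polynomial obtained from $f-f(0)$ by dividing each monomial by its
degree. The operator $\sum_kx_k\partial_k$ multiplies each monomial by its degree, so
\begin{equation}\label{poisson}
\sum_{k=1}^nx_k\,\partial_kg(x)=f(x)-\E f\qquad\text{for all }x\in\mathbb R^n.
\end{equation}
Products of vectors are taken coordinatewise. For example, $(1-t)\eps$ has coordinates
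$(1-t_k)\eps_k$.

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

For the lower bound, apply \eqref{kkltype} to $f(\eps)=\sum_j\eps_jy_j$. Here $d_j=2\|y_j\|$
and $\alpha=1$. By Jensen's inequality in $\eps'$,
\[
\E\Big\|\sum_j\eps_jy_j\Big\|^2\le\E\|f(\eps)-f(\eps')\|^2
\le4\,T_{\mathrm{KKL}}(X)^2\sum_j\|y_j\|^2 .
\]

For the upper bound we may assume $T:=T_2(X)<\infty$. Type enters only through the next lemma.

\begin{lem}\label{resample}
For $\varphi:\cube\to X$, $t\in(0,1]^n$ and $c\in\mathbb R^n$,
\[
\E\Big\|\sum_{j=1}^nc_j\eps_j\,\partial_j\varphi\big((1-t)\eps\big)\Big\|^2
\le T^2\sum_{j=1}^n\frac{c_j^2}{t_j}\,\|\partial_j\varphi\|_2^2 .
\]
\end{lem}

\begin{proof}
Independently of $\eps$, form a random set $S$ by including each $j$ independently with
probability $t_j$. Let $\eta$ be $\eps$ with the coordinates in $S$ replaced by fresh uniform
signs. Given $\eps$, the point $\eta$ has independent coordinates and mean $(1-t)\eps$, and
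$\partial_j\varphi(\eta)$ is independent of the event $\{j\in S\}$. By \eqref{affine}, the sum
on the left is therefore $\E[Y\mid\eps]$, where
\[
Y=\sum_{j\in S}\eps_j\,\frac{c_j}{t_j}\,\partial_j\varphi(\eta).
\]
Given $S$, the point $\eta$ is uniform and the discarded signs $(\eps_j)_{j\in S}$ are
independent of it. Applying \eqref{type} to these signs gives
$\E\|Y\|^2\le T^2\sum_jt_j(c_j/t_j)^2\|\partial_j\varphi\|_2^2$. Jensen's inequality finishes
the proof.
\end{proof}

The logarithm comes from the following scalar estimate.

\begin{lem}\label{nash}
If $w:\cube\to[0,\infty)$ is not identically zero and $b>0$, then
\[
\|w\|_2^2\,\log\frac{eb}{\|w\|_1}\le b\|w\|_1+4\sum_{k=1}^n\|D_kw\|_2^2 .
\]
\end{lem}

\begin{proof}
By continuity we may assume $w>0$. The averages $w_k=\E[w\mid\eps_1,\dots,\eps_k]$ satisfy
$w_k=w_{k-1}(1+\eps_k\beta_k)$, where $\beta_k\in(-1,1)$ depends only on
$\eps_1,\dots,\eps_{k-1}$. Hence $w=\|w\|_1\prod_k(1+\eps_k\beta_k)$. Since $\log(ez)\le z$
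for $z>0$ and $\log(1+y)\le y-y^2/4$ for $|y|<1$,
\[
\log\frac{eb}{\|w\|_1}=\log\frac{eb}{w}+\sum_k\log(1+\eps_k\beta_k)
\le\frac bw+\sum_k\Big(\eps_k\beta_k-\frac{\beta_k^2}4\Big).
\]
Multiply by $w^2$ and take expectations. For the $k$th term write $w=A+\eps_kB$ with $A$ and
$B$ independent of $\eps_k$, so that $|B|=|D_kw|$. Averaging that term over $\eps_k$ gives
\[
2AB\beta_k-\tfrac14(A^2+B^2)\beta_k^2\le4B^2-\big(2B-\tfrac12A\beta_k\big)^2\le4B^2.\qedhere
\]
\end{proof}

Now fix $f$ and let $a_j,b_j,\lambda_j$ be as in \eqref{main}. Note that $0<\lambda_j\le1$.

\begin{lem}\label{energy}
For each $j$ we have $\|\partial_jg\|_2\le\lambda_jb_j$.
\end{lem}

\begin{proof}
Put $v=\partial_jg$ and $w(\eps)=\|v(\eps)\|$. We may assume $w\not\equiv0$. Differentiating
\eqref{poisson} in $x_j$ shows that $v+\sum_kD_kv=\partial_jf$ on the cube, that is,
\[
\Big(1+\frac n2\Big)v(\eps)=\partial_jf(\eps)+\frac12\sum_kv(\eps^{\oplus k}).
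\]
By the triangle inequality, $w(\eps)+\sum_kD_kw(\eps)\le\|\partial_jf(\eps)\|$. Average this
inequality, first as it stands and then after multiplying by $w$. By \eqref{symmetry} and
Cauchy--Schwarz,
\[
\|w\|_1\le a_j,\qquad \|w\|_2^2+\sum_k\|D_kw\|_2^2\le b_j\|w\|_2 .
\]
Lemma~\ref{nash} with $b=b_j$ now gives
\[
\|w\|_2^2\,\big(1+\log(b_j/a_j)\big)\le b_j\|w\|_2+4\big(b_j\|w\|_2-\|w\|_2^2\big),
\]
which rearranges to $\|w\|_2\le\lambda_jb_j$.
\end{proof}

To prove \eqref{main}, let $\lambda=(\lambda_1,\dots,\lambda_n)$ and move from $\eps$ to
$(1-\lambda)\eps$ along a segment. The chain rule on the segment and \eqref{poisson} at its
endpoint give
\begin{equation}\label{split}
f(\eps)-\E f=\int_0^1\sum_j\lambda_j\eps_j\,\partial_jf\big((1-s\lambda)\eps\big)\,ds
+\sum_j(1-\lambda_j)\eps_j\,\partial_jg\big((1-\lambda)\eps\big).
\end{equation}
Put $\sigma=(\sum_j\lambda_jb_j^2)^{1/2}$. By Lemma~\ref{resample} with $t=s\lambda$, the
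integrand has $L^2$ norm at most $T\sigma/\sqrt s$. By Lemma~\ref{resample} with $t=\lambda$,
followed by Lemma~\ref{energy}, the last sum has $L^2$ norm at most
$T(\sum_j\lambda_j^{-1}\|\partial_jg\|_2^2)^{1/2}\le T\sigma$. Hence
$\|f-\E f\|_2\le2T\sigma+T\sigma$, which is \eqref{main}.

Finally, discard the variables on which $f$ does not depend, and take $a_j=\|D_jf\|_1$ and
$b_j=\|D_jf\|_2$. Since $d_j=2\|D_jf\|$ pointwise, we have $\|d_j\|_2=2b_j$ and
$\lambda_j\le5/\log(e/\alpha)$. Therefore
\[
\E\|f(\eps)-f(\eps')\|^2\le4\|f-\E f\|_2^2\le\frac{45\,T^2}{\log(e/\alpha)}\sum_j\|d_j\|_2^2 ,
\]
and $T_{\mathrm{KKL}}(X)\le3\sqrt5\,T$. \qed

\section{Proof of Theorem~\ref{thm2}}\label{proof2}

With type $p$ in place of type 2, the proof of Lemma~\ref{resample} gives
\[
\E\Big\|\sum_jc_j\eps_j\,\partial_j\varphi\big((1-t)\eps\big)\Big\|^p
\le T_p(X)^p\sum_j|c_j|^p\,t_j^{1-p}\,\|\partial_j\varphi\|_p^p .
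\]
Suppose that numbers $\lambda_j\in(0,1]$ satisfy $\|\partial_jg\|_p\le\lambda_jb_j$. Applying
this bound to the two terms of \eqref{split}, and using $\int_0^1s^{1/p-1}ds=p$, we get
\begin{equation}\label{pbound}
\|f-\E f\|_p\le(p+1)\,T_p(X)\Big(\sum_j\lambda_jb_j^p\Big)^{1/p}.
\end{equation}

To find such numbers for general $p$, it is quickest to quote Bonami's hypercontractive
inequality \cite{Bon}, which is used nowhere else in this paper. It says that
$(\E|u(\rho\eps)|^p)^{1/p}\le\|u\|_q$ for real-valued $u$, $\rho\in[0,1]$ and
$q=1+(p-1)\rho^2$.

Define $u$ on the cube by $u(\eps)=\|\partial_jf(\eps)\|$. By \eqref{affine} and the triangle
inequality, $\|\partial_jf(\rho\eps)\|\le u(\rho\eps)$. H\"older's inequality gives
$\|u\|_q\le a_j^\theta b_j^{1-\theta}$ with $\theta=(1-\rho^2)/q$, and $\theta\ge1-\rho$
because $q\le1+\rho$. Comparing monomials shows that
$\partial_jg(\eps)=\int_0^1\partial_jf(\rho\eps)\,d\rho$. Thus
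\[
\|\partial_jg\|_p\le b_j\int_0^1(a_j/b_j)^{1-\rho}\,d\rho\le\frac{b_j}{\max\{1,\log(b_j/a_j)\}}.
\]
So \eqref{pbound} holds with $\lambda_j=1/\max\{1,\log(b_j/a_j)\}\le2/\log(eb_j/a_j)$. The
theorem follows because $(p+1)2^{1/p}\le6$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{proof3}

After discarding the variables on which $f$ does not depend, \eqref{endpoint} is \eqref{main}
with $a_j=\|D_jf\|_1$ and $b_j=\|D_jf\|_2$. Since $h$ is nonnegative and nondecreasing,
\[
I\ge\int_{5+\ell_j}^\infty\frac{h(t)}{t^2}\,dt\ge\frac{h(\ell_j)}{5+\ell_j},
\]
so \eqref{endpoint} implies \eqref{hversion}. \qed

\section{Concluding remarks}

The estimate of \eqref{split} used only that $0<\lambda_j\le1$ and
$\|\partial_jg\|_2\le\lambda_jb_j$. By Lemma~\ref{energy} we may take $b_j=\|D_jf\|_2$ and
$\lambda_j=\|D_jg\|_2/\|D_jf\|_2$. This gives the vector-valued form of \eqref{parts} announced
in the introduction:
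\[
\|f-\E f\|_2^2\le9\,T_2(X)^2\sum_{j=1}^n\|D_jf\|_2\,\|D_jg\|_2 .
\]

Proposition~6.2 of \cite{IS} shows that the integral bound of that paper cannot yield
\eqref{endpoint}. That bound averages all coordinates at the same rate. Coordinates with
different values of $\ell_j$ then contribute at different times, and the triangle inequality
adds their contributions in $\ell^1$. In \eqref{split} the $j$th coordinate moves at its own
speed $\lambda_j$, so type adds all the contributions in $\ell^2$.

There is also a stronger, Orlicz form of Talagrand's inequality, in which the $j$th summand of
\eqref{talagrand} is replaced by $\|D_jf\|_{L^2(\log L)^{-1}}^2$. Whether it holds in every
space of type~2 is listed as open in \cite{A2}. Our argument assigns a single speed to each
coordinate and does not settle that question.

\end{document}
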